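\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\dep}{\fatsemi}
\newcommand{\limp}{\multimapinv}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Mem}[1]{\mathbf{Mem}[#1]}
\newcommand{\inp}{\mathbf{in}}
\newcommand{\out}{\mathbf{out}}
\newcommand{\rng}{\mathbf{range}}
\newcommand{\MD}{M^{D}}
\newcommand{\MP}{M^{P}}
\newcommand{\Coh}{\mathrm{Coh}}

\begin{document}

\title{Completeness and Its Limits for the Kernel Models of DIBI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DIBI is a bunched logic that describes how Markov kernels and relational kernels factor in parallel and in sequence. Its proof system is known to be complete for abstract frames with non-deterministic operations, whereas its intended models are deterministic. We study how far completeness extends to them. With one extra axiom, the system is complete on \emph{implication-free} sequents for the probabilistic model alone, and also for the relational model alone. Once implications are allowed, no effective system is complete for either model; probabilistic validity is $\Pi^2_1$-complete already for three Boolean program variables. Finally, we show that deterministic frames have no finite axiomatization. The same argument shows that the logic of bunched implications is incomplete for partial commutative monoids, which answers an open question.
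\end{abstract}

\section{Introduction}

Separation logics for probabilistic programs read the connectives of the logic of bunched implications (BI)~\cite{OP} as statements about independence~\cite{PSL}. To reach \emph{conditional} independence, Bao, Docherty, Hsu and Silva~\cite{BDHS} introduced DIBI, which adds a sequential conjunction $\dep$ to the separating conjunction $*$. They gave two concrete models, $\MD$ built from Markov kernels and $\MP$ built from relations. Their main theorem says that a Hilbert system for DIBI is sound and complete for a class of Kripke frames containing both.

This theorem does not tell us whether a law of Markov kernels has a proof. Its countermodels are made of prime filters, and a composition of two states there may have many values. Kernels compose in at most one way. Bao et al.\ allow non-determinism because completeness for deterministic models is an open problem even for BI~\cite{GMM}. The later categorical treatment of DIBI~\cite{GBHSZ} uses deterministic frames and sets completeness aside.

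In this paper, we ask for \emph{completeness with respect to the intended models}. We prove it for the fragment without implications, which contains the formula for conditional independence and the assertion grammar of the program logic in~\cite{BDHS}. We then show that it cannot be extended to the full language, whatever effective set of rules is added. Passing to the class of all deterministic frames does not restore a finite axiomatization, for DIBI or for BI.

Section~\ref{sec:overview} describes the results and the ideas behind them, and Section~\ref{sec:logic} recalls the logic and its models. We prove the completeness theorem in Section~\ref{sec:complete} and the non-axiomatizability theorem in Section~\ref{sec:hard}. Section~\ref{sec:det} treats deterministic frames and BI. Four technical lemmas are proved in the appendix.

\section{Overview of the Contributions}\label{sec:overview}

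\paragraph*{Completeness for a single model}
Every state of a kernel model counts as a unit, so these models validate $\top\vdash I$. Given enough program variables, nothing else is missing in the absence of implications: a sequent holds in $\MD$ iff it holds in $\MP$ iff it is derivable with this one extra axiom (Theorem~\ref{thm:complete}). We turn the antecedent into a distribution with one variable for each of its leaves. Two variables can be nonzero together exactly when a $*$ separates them. This leaves no accidental independence, so every factorization of the distribution can be replayed as a derivation.

\paragraph*{No complete system for the full language}
With at least three program variables, validity in $\MD$ is $\Pi^2_1$-complete, that is, as hard as the universal fragment of third-order arithmetic. With infinitely many, validity in $\MP$ is not recursively enumerable (Theorem~\ref{thm:hard}). We use three blocks of program variables as registers holding the values of three first-order variables. In $\MP$ a register has finitely many states, and we obtain finite satisfiability. In $\MD$ its states form a simplex. There $\dep$ lets a formula speak about conditioning, and hence about convexity, which is enough to single out the real line.

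\paragraph*{Deterministic frames}
If composition is a function, a product of $n$ resources determines all its subproducts, and Ramsey's theorem applies to any colouring of them. A non-deterministic frame can avoid this by offering several values for each subproduct. We obtain explicit sequents that hold in all deterministic frames and all monoid models of BI, but have no proof. No system with a bounded number of letters per rule derives them all (Theorem~\ref{thm:det}).

\section{The Logic DIBI and Its Models}\label{sec:logic}

\subsection{Syntax, semantics and proof system}

We follow~\cite{BDHS}. Formulas are built from letters and $\top,I,\bot$ by the connectives $\land,\lor,*,\dep$ and the \emph{implications} $\to,\wand,\multimap,\limp$. We write $\neg P$ for $P\to\bot$.

A \emph{frame} $(X,\sqsubseteq,\oplus,\odot,E)$ has a preorder, two associative operations $X^2\to\mathcal P(X)$, and an upward closed set $E$. Every state has a left and a right unit in $E$ for each operation, and for $e\in E$ all values of $x\oplus e$ and $x\odot e$ lie above $x$. The operation $\oplus$ is commutative and \emph{down-closed}: if $z\in x\oplus y$, $x'\sqsubseteq x$ and $y'\sqsubseteq y$, then some value of $x'\oplus y'$ lies below $z$. The operation $\odot$ is up-closed: a state above a value of $x\odot y$ is a value of some $x'\odot y'$ with $x'\sqsupseteq x$ and $y'\sqsupseteq y$. Finally, $(y_1\odot y_2)\oplus(z_1\odot z_2)\subseteq(y_1\oplus z_1)\odot(y_2\oplus z_2)$.

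A \emph{valuation} assigns an upward closed set to each letter. The connectives $\top,\bot,\land,\lor,\to$ have their intuitionistic Kripke clauses, $I$ holds on $E$, and
\[
\begin{array}{lcl}
x\models P*Q&\text{iff}&x\sqsupseteq x'\in y\oplus z\text{ for some }x',\ y\models P\text{ and }z\models Q;\\
x\models P\dep Q&\text{iff}&x\in y\odot z\text{ for some }y\models P\text{ and }z\models Q;\\
x\models P\wand Q&\text{iff}&z\models Q\text{ whenever }y\models P\text{ and }z\in x\oplus y;\\
x\models P\multimap Q&\text{iff}&z\models Q\text{ whenever }x'\sqsupseteq x,\ y\models P\text{ and }z\in x'\odot y;\\
x\models P\limp Q&\text{iff}&z\models Q\text{ whenever }x'\sqsupseteq x,\ y\models P\text{ and }z\in y\odot x'.
\end{array}
\]
Satisfaction is preserved upwards. A sequent $P\vdash Q$ \emph{holds} under a valuation if every state satisfying $P$ satisfies $Q$. It is \emph{valid} in a frame if it holds under every valuation.

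The proof system extends intuitionistic logic. It makes $*$ associative and commutative with unit $I$ and residual $\wand$. It makes $\dep$ associative with residuals $\multimap$ and $\limp$. Its remaining laws are $P\dep I\dashv\vdash P$, $P\vdash I\dep P$, and
\begin{equation}
(P\dep Q)*(R\dep S)\vdash(P*R)\dep(Q*S).\tag{\textsc{RevEx}}
\end{equation}
Entailment is transitive, and $*$ and $\dep$ are monotone and distribute over $\lor$ and $\bot$.

\begin{theorem}[Bao et al.~\cite{BDHS}]\label{thm:source}
A sequent is derivable in DIBI iff it is valid in all frames.
\end{theorem}

\subsection{The kernel models}

Fix a finite set $\Val\supseteq\{0,1\}$ of values and a finite or countable set $\Var$ of program variables. Let $\Mem S$ be the set of maps $S\to\Val$. A state $f$ of $\MD$ has disjoint finite sets $\inp(f)$ and $\out(f)$ of variables, with union $\rng(f)$. It sends each $d\in\Mem{\inp(f)}$ to a distribution on the extensions of $d$ to $\rng(f)$. States of $\MP$ use nonempty sets in place of distributions, and their marginals are projections.

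The composite $f\odot g$ is Kleisli composition, defined when $\rng(f)=\inp(g)$. The composite $f\oplus g$ runs $f$ and $g$ independently on the union of their inputs. It is defined when the outputs of each avoid the range of the other. Every state belongs to $E$. We have $g\sqsubseteq f$ when $f=(g\oplus\mathsf{unit}_R)\odot h$ for some $h$ and some $R$, where $\mathsf{unit}_R$ is the identity on $\Mem R$. By the disintegration lemmas of~\cite{BDHS}, this is equivalent to:
\begin{equation}\label{eq:order}
\begin{gathered}
\inp(g)\subseteq\inp(f),\quad\out(g)\subseteq\out(f),\quad\text{and for every input $d$ of $f$,}\\
f(d)\text{ and }g(d|_{\inp(g)})\text{ have the same marginal on }\out(g).
\end{gathered}
\end{equation}
Both $\MD$ and $\MP$ are frames~\cite{BDHS}.

A state is \emph{closed} if it has no inputs. We write $\delta_m$ for the closed state concentrated on the memory $m$. We put $f^\circ=\delta_m\odot f$, where $m$ is zero on $\inp(f)$. By~\eqref{eq:order}, if a closed state lies below $f$, then it lies below every $y\odot f$.

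\section{Completeness without Implications}\label{sec:complete}

In this section $\vdash$ denotes derivability in DIBI with the extra axiom $\top\vdash I$. Then $\top$ is a unit for $*$ and a right unit for $\dep$, and we have $P*Q\vdash P$, $P\dep Q\vdash P$ and $P\vdash\top\dep P$. A \emph{term} is a formula built from letters and $\top$ by $\land$, $*$ and $\dep$.

\subsection{A kernel for every term}

Fix a term $t$ and identify its leaves with distinct program variables. Write $V_u$ for the set of leaves of a subterm occurrence $u$, and put $V=V_t$. Let $D_u$ be the union of the sets $V_{u'}$ over all subterms $u'\dep v'$ such that $u$ lies within $v'$. Two leaves are \emph{adjacent} if their least common ancestor is $\land$ or $\dep$. A set of leaves is \emph{free} if no two of its elements are adjacent. We write $1_A$ for the memory that is $1$ on $A$ and $0$ elsewhere.

Put $\varepsilon=1/(|V|+1)$. Define distributions $\mu_u$ on $\Mem{V_u}$ as follows.
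\begin{itemize}
\item A leaf is $1$ with probability $\varepsilon$, and $0$ otherwise.
\item $\mu_{u*v}$ is the product of $\mu_u$ and $\mu_v$.
\item $\mu_{u\dep v}$ first draws from $\mu_u$. If the result is zero it draws from $\mu_v$; otherwise it sets $V_v$ to zero.
\item $\mu_{u\land v}$ is the coupling of $\mu_u$ and $\mu_v$ in which the two sides are never both nonzero.
\end{itemize}
By induction, $\mu_u$ is nonzero with probability at most $\varepsilon|V_u|<1$. Hence the coupling exists, and the support of $\mu_u$ is $\{1_A: A\subseteq V_u\text{ free}\}$.

Let $f_u$ have inputs $D_u$ and outputs $V_u$. It draws its outputs from $\mu_u$ on the zero input, and sets them to zero on every other input. Then
\[
f_{u*v}=f_u\oplus f_v,\qquad f_{u\dep v}=f_u\odot f_v,\qquad f_{u\land v}\sqsupseteq f_u,f_v.
\]
In $\MP$ we replace distributions by their supports, and the same relations hold. Let a letter $p$ hold exactly at the states above some $f_\ell$, where $\ell$ is a leaf labelled $p$. By induction $f_u\models u$, and in particular $f_t\models t$.

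A factor of $f_t$ may behave arbitrarily on impossible inputs, so we keep track of possible inputs only.

\begin{definition}
Let $S,T\subseteq V$ be disjoint. A state $z$ with inputs $S$ and outputs $T$ is \emph{faithful of type $(S,T)$} if, for each free $A\subseteq S$, the support of $z(1_A)$ is $\{1_{A\cup B}:B\subseteq T,\ A\cup B\text{ free}\}$.
\end{definition}

The state $f_t$ is faithful of type $(\emptyset,V)$.

\begin{lemma}\label{lem:faithful}
Let $z$ be faithful of type $(S,T)$.
\begin{enumerate}
\item Every $z'\sqsubseteq z$ is faithful. If its type is $(S',T')$, then no leaf of $T'$ is adjacent to a leaf of $S\setminus S'$.
\item If $z_1\oplus z_2\sqsubseteq z$, then no output of $z_1$ is adjacent to an output of $z_2$.
\item If $z=z_1\odot z_2$, then $z_1$ and $z_2$ are faithful of types $(S,T_1)$ and $(S\cup T_1,T_2)$, where $T_1,T_2$ partition $T$.
\end{enumerate}
\end{lemma}

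\begin{proof}
(1) Faithfulness follows from~\eqref{eq:order}, since subsets of free sets are free. If $\ell\in T'$ and $s\in S\setminus S'$, then $z(1_\emptyset)$ and $z(1_{\{s\}})$ have the same marginal on $\ell$. The first allows $\ell=1$. So does the second, and hence $\{s,\ell\}$ is free.

(2) By (1), the states $z_1$, $z_2$ and $z_1\oplus z_2$ are faithful. On the zero input, any output of $z_1$ and any output of $z_2$ can each be $1$. They can therefore both be $1$ in the product, so they are not adjacent.

(3) The state $z_1\sqsubseteq z$ is faithful by (1). Let $A\subseteq S\cup T_1$ be free. Then $1_A$ is in the support of $z_1(1_{A\cap S})$. So the support of $z_2(1_A)$ consists of the extensions of $1_A$ in the support of $z(1_{A\cap S})$.
\end{proof}

\subsection{Reading off derivations}

We next define a formula $t[S,T]$ that records what $t$ says about $T$ once $S$ is known.

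\begin{definition}[Slices]
Let $S,T\subseteq V$ be disjoint. For a leaf $\ell$, let $\ell[S,T]$ be its label if $\ell\in T$, and $\top$ otherwise. If $u$ is an argument of $\land$ or $\dep$ and $v$ is the other argument, let $\bar u[S,T]$ be $u[S,T]$ when $S\cap V_v=\emptyset$, and $\top$ otherwise. Put
\begin{align*}
(u*v)[S,T]&=u[S,T]*v[S,T],\\
(u\land v)[S,T]&=\bar u[S,T]\land\bar v[S,T],\\
(u\dep v)[S,T]&=\begin{cases}
v[S,T]&\text{if }V_u\subseteq S,\\
\bar u[S,T]\dep v[S,T]&\text{if }V_u\not\subseteq S\text{ and }V_u\subseteq S\cup T,\\
\bar u[S,T]&\text{if }V_u\not\subseteq S\cup T.
\end{cases}
\end{align*}
\end{definition}

\begin{lemma}\label{lem:slices}
Let $w$ be a subterm of $t$. Let $S$ and $T$ be disjoint, and let $T_1,T_2$ partition $T$.
\begin{enumerate}
\item[(a)] $w[\emptyset,V]=w$. If $T\cap V_w=\emptyset$, then $w[S,T]\dashv\vdash\top$.
\item[(b)] $w[S,T]\vdash w[S',T']$ if $S'\subseteq S$, $T'\subseteq T$, and no leaf of $T'$ is adjacent to a leaf of $S\setminus S'$.
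\item[(c)] $w[S,T]\vdash w[S,T_1]\dep w[S\cup T_1,T_2]$.
\item[(d)] $w[S,T]\vdash w[S,T_1]*w[S,T_2]$ if no leaf of $T_1$ is adjacent to a leaf of $T_2$.
\item[(e)] For $\ell\in V_w$, the formula $w[D_\ell,\{\ell\}]$ entails the label of $\ell$.
\end{enumerate}
\end{lemma}

The proof is an induction on $w$, given in Appendix~\ref{app:slices}. Parts (b)--(d) match the three parts of Lemma~\ref{lem:faithful}, and this yields our first main result.

\begin{theorem}[Completeness for the kernel models]\label{thm:complete}
Let $P$ and $Q$ contain no implications. Suppose $\Var$ is infinite, or at least as large as the number of occurrences of letters and constants in $P$. The following are equivalent:
\begin{enumerate}
\item $P\vdash Q$ is derivable in DIBI with the axiom $\top\vdash I$;
\item $P\vdash Q$ is valid in $\MD$;
\item $P\vdash Q$ is valid in $\MP$.
\end{enumerate}
\end{theorem}

\begin{proof}
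Both models are frames in which $I$ holds everywhere, so (1) implies (2) and (3).

For the converses, fix a term $t$ with the valuation above, in either model. We claim that for implication-free $Q$,
\[
\text{if $z$ is faithful of type $(S,T)$ and $z\models Q$, then $t[S,T]\vdash Q$.}
\]
We use induction on $Q$. The cases $\top,I,\bot,\land,\lor$ are immediate.

If $Q$ is a letter, then $f_\ell\sqsubseteq z$ for a leaf $\ell$ labelled $Q$. Lemma~\ref{lem:faithful}(1) and parts (b) and (e) of Lemma~\ref{lem:slices} give $t[S,T]\vdash t[D_\ell,\{\ell\}]\vdash Q$.

If $Q=Q_1*Q_2$, take $z_1\oplus z_2\sqsubseteq z$ with $z_i\models Q_i$. Each $z_i$ lies below $z$, so it is faithful of some type $(S_i,T_i)$. By Lemma~\ref{lem:faithful}(1,2), parts (b) and (d), and the induction hypothesis,
\[
t[S,T]\vdash t[S,T_1\cup T_2]\vdash t[S,T_1]*t[S,T_2]\vdash t[S_1,T_1]*t[S_2,T_2]\vdash Q_1*Q_2.
\]
If $Q=Q_1\dep Q_2$, use Lemma~\ref{lem:faithful}(3), part (c), and the induction hypothesis. This proves the claim.

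Now let $P\vdash Q$ be valid in either model. Replacing $I$ by $\top$ and distributing makes $P$ provably equivalent to a possibly empty disjunction of terms, each with at most $|\Var|$ leaves. For each such term $t$ we have $f_t\models P$, and so $f_t\models Q$. The claim gives $t=t[\emptyset,V]\vdash Q$. Hence $P\vdash Q$.
\end{proof}

Since $\MP$ is finite when $\Var$ is, this common logic of the two models is decidable.

\section{Non-Axiomatizability of the Kernel Models}\label{sec:hard}

\subsection{Register sentences}

A \emph{register sentence} is a first-order sentence in the variables $v_1,v_2,v_3$, written with $\neg,\land,\exists$. An \emph{interpretation} lets $v_i$ range over a nonempty set $U_i$. It gives each atomic formula an arbitrary relation on the sets belonging to its variables. Thus $R(v_1,v_2)$ and $R(v_1,v_3)$ are unrelated, and $=$ has no fixed meaning.

Let $\psi$ be an ordinary three-variable sentence with equality and binary relation symbols. We may assume that no atom repeats a variable, since $R(v_i,v_i)$ can be replaced by $\exists v_j(v_i=v_j\land R(v_i,v_j))$. Let $\Coh$ be the conjunction of the universal closures of
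\[
\exists v_j\,(v_i=v_j),\qquad v_i=v_j\leftrightarrow v_j=v_i,
\]
\[
v_j=v_k\to\bigl(R(v_i,v_j)\leftrightarrow R(v_i,v_k)\bigr)\land\bigl(R(v_j,v_i)\leftrightarrow R(v_k,v_i)\bigr),
\]
where $\{i,j,k\}=\{1,2,3\}$ and $R$ is equality or a symbol of $\psi$. The next lemma is proved in Appendix~\ref{app:fo}.

\begin{lemma}\label{lem:coh}
An interpretation satisfies $\psi\land\Coh$ iff there are a model $W$ of $\psi$ and surjections $\pi_i:U_i\to W$ along which the atoms of $\psi\land\Coh$ are pulled back from $W$.
\end{lemma}

\subsection{Encoding register sentences}

Our encoding has to work under arbitrary valuations, and at states that contain unknown extra variables. Two derived connectives let us discard unwanted inputs:
\[
\Box P:=\top\limp P,\qquad\Diamond P:=\neg\Box\neg\Box P.
\]

\begin{lemma}\label{lem:derived}
The following hold in either kernel model, under any valuation.
\begin{enumerate}
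\item[(a)] $f\models P\limp\bot$ iff $\out(f)$ meets the range of every state satisfying $P$.
\item[(b)] If $f\models\Box P$, then $f^\circ\models P$. A closed state satisfies $P$ iff it satisfies $\Box P$.
\item[(c)] If $g^\circ\models P$ for all $g\sqsupseteq f$, then $f\models\Diamond P$. If a closed state $z$ satisfies $\Diamond P$, then some closed $z'\sqsupseteq z$ satisfies $P$.
\item[(d)] In $\MD$, let $z\models P\dep\Box Q$ be closed. Then there is $S\subseteq\rng(z)$ such that the marginal of $z$ on $S$ satisfies $P$, and $z$ conditioned on any positive-probability event about $S$ satisfies $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f'\sqsupseteq f$ and $y\odot f'$ is defined, then $\rng(y)$ avoids $\out(f)$. Conversely, if $y\models P$ and $\rng(y)$ avoids $\out(f)$, then $(y\oplus\mathsf{unit}_{\inp(f)\setminus\rng(y)})\odot(f\oplus\mathsf{unit}_{\rng(y)})$ is defined.

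(b) The first claim is the clause for $\limp$. For the second, a closed $z$ equals $z^\circ$ and lies below every $y\odot f'$ with $f'\sqsupseteq z$.

(c) If $g^\circ\models P$, then $g^\circ\models\Box P$, so $g\not\models\Box\neg\Box P$. This gives the first claim. If $z\models\Diamond P$ is closed, then $z\not\models\neg\Box P$ by (b). So some $f\sqsupseteq z$ satisfies $\Box P$, and we take $z'=f^\circ$.

(d) Write $z=z_1\odot z_2$ with $z_1\models P$ and $z_2\models\Box Q$, and put $S=\rng(z_1)$. If $y$ is $z_1$ conditioned on the event, then $y\odot z_2$ is $z$ conditioned on it.
\end{proof}

Fix a register sentence $\chi$, and let $\Phi$ consist of its subformulas and their negations. Let $F(\varphi)\subseteq\{1,2,3\}$ index the free variables of $\varphi$. We use letters $p_1,p_2,p_3$ and $A_\varphi$ for $\varphi\in\Phi$, and put
\[
O_i:=p_i\limp\bot,\qquad N_i:=O_i\land(O_i\limp\bot),\qquad O_F:=\textstyle\bigwedge_{i\in F}O_i.
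\]
Let $\Gamma_\chi$ be the conjunction of all instances of the following formulas with subscripts in $\Phi$:
\begin{align}
&O_{F(\varphi)}\to A_\varphi\lor\neg A_\varphi,&&A_\varphi\to\Box A_\varphi,\tag{H1}\\
&A_{\varphi\land\varphi'}\leftrightarrow A_\varphi\land A_{\varphi'},\tag{H2}\\
&\neg(A_\varphi\land A_{\neg\varphi}),&&O_{F(\varphi)}\to\Diamond(A_\varphi\lor A_{\neg\varphi}),\tag{H3}\\
&A_\varphi\to A_{\exists v_i\varphi},&&A_{\exists v_i\varphi}\land(O_i\wand\neg A_\varphi)\to(O_i\wand\bot),\tag{H4}\\
&A_\chi.\tag{H5}
\end{align}
For any formula $\Gamma$, put $\Theta(\Gamma):=\Box\Gamma*N_1*N_2*N_3$. It is satisfiable iff the sequent $\Theta(\Gamma)\vdash\bot$ is not valid.

A \emph{register system} is a triple of disjoint nonempty finite sets $T_1,T_2,T_3\subseteq\Var$. Given one, we let $U_i$ be the set of closed states with range $T_i$.

\begin{lemma}[Intended valuation]\label{lem:intended}
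Take a register system and an interpretation on $U_1,U_2,U_3$ that satisfies $\chi$. Let $p_i$ hold at $f$ iff $\rng(f)$ meets $T_i$. Let $A_\varphi$ hold at $f$ iff, for each $i\in F(\varphi)$, we have $T_i\subseteq\out(f)$ and the marginal of $f(d)$ on $T_i$ is some $u_i$ independent of $d$, and these $u_i$ satisfy $\varphi$.

Then $O_i$ holds exactly where $T_i\subseteq\out(f)$, and $\Gamma_\chi$ holds everywhere. Moreover, $\Theta(\Gamma)$ is satisfiable for every $\Gamma$ that holds everywhere.
\end{lemma}

\begin{proof}
The valuation is upward closed by~\eqref{eq:order}. Lemma~\ref{lem:derived}(a) shows that $O_i$ and $N_i$ both say $T_i\subseteq\out(f)$. So $u_1\oplus u_2\oplus u_3\models\Theta(\Gamma)$ if $\Gamma$ holds everywhere.

Once $T_i$ consists of outputs, extending a state changes neither its marginals on $T_i$ nor whether they depend on the input. A marginal that does not depend on the input also survives composition on the left. This gives (H1).

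The formulas (H2) and (H5), and the first halves of (H3) and (H4), are immediate. The second half of (H3) follows from Lemma~\ref{lem:derived}(c), since each $g^\circ$ is closed.

For the second half of (H4), let $f\models A_{\exists v_i\varphi}$. If $\rng(f)$ meets $T_i$, then $f\models O_i\wand\bot$. Otherwise a witness $u_i\in U_i$ gives $f\oplus u_i\models A_\varphi$, so $f\not\models O_i\wand\neg A_\varphi$.
\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
Suppose $\Gamma$ has $\Gamma_\chi$ as a conjunct and $\Theta(\Gamma)$ is satisfied under some valuation. Then there are a closed state $b\models\Gamma$, a register system disjoint from $\rng(b)$, and an interpretation on $U_1,U_2,U_3$ satisfying $\chi$, with the following properties.
\begin{enumerate}
\item[(i)] Every state whose outputs include $T_i$ satisfies $O_i$. The range of every state satisfying $O_i$ meets $T_i$.
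\item[(ii)] If $z\sqsupseteq b$ and $z\models O_{F(\varphi)}$, then all states above $z$ agree with $z$ on $A_\varphi$.
\item[(iii)] A state above $b\oplus\bigoplus_{i\in F(\varphi)}u_i$, where $u_i\in U_i$, satisfies $A_\varphi$ iff the $u_i$ satisfy $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By down-closure, there are $b_0\models\Box\Gamma$ and $y_i\models N_i$ such that $b_0\oplus y_1\oplus y_2\oplus y_3$ is defined. Put $b=b_0^\circ$ and $T_i=\out(y_i)$. Then $b\models\Gamma$, and the sets $\rng(b),T_1,T_2,T_3$ are pairwise disjoint. Lemma~\ref{lem:derived}(a), applied to the two conjuncts of $N_i$, gives (i) and hence $T_i\ne\emptyset$. Property (ii) is the first half of (H1).

For $u=(u_1,u_2,u_3)$ put $z(u)=b\oplus u_1\oplus u_2\oplus u_3$. By (i) and (ii), whether $z(u)\models A_\varphi$ depends only on the $u_i$ with $i\in F(\varphi)$. We use this condition to interpret each atom $\varphi$. We show by induction that $z(u)\models A_\varphi$ iff $u$ satisfies $\varphi$. Then (iii) follows from (ii), and (H5) shows that $\chi$ is satisfied.

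Conjunction is handled by (H2). For negation, (H3) and Lemma~\ref{lem:derived}(c) show that some state above $z(u)$ satisfies exactly one of $A_\varphi$ and $A_{\neg\varphi}$. By (ii), so does $z(u)$.

For $\exists v_i\varphi$, put $z=b\oplus\bigoplus_{j\neq i}u_j$. By (ii), $z$ agrees with every $z\oplus u_i'$ on $A_{\exists v_i\varphi}$. If some $z\oplus u_i'$ satisfies $A_\varphi$, then $z\models A_{\exists v_i\varphi}$ by (H4).

Conversely, let $z\models A_{\exists v_i\varphi}$. Since $z\oplus u_i$ is defined, $z\not\models O_i\wand\bot$. So (H4) gives $y\models O_i$ with $z\oplus y$ defined and $z\oplus y\not\models\neg A_\varphi$. The state $z\oplus y$ satisfies all three $O_j$, so by (H1) it satisfies $A_\varphi$ and $\Box A_\varphi$. Hence $z\oplus y^\circ\models A_\varphi$. Extend $y^\circ$ to $y'$ by setting the missing variables of $T_i$ to zero, and let $u_i'$ be the marginal of $y'$ on $T_i$. Then $z\oplus u_i'\sqsubseteq z\oplus y'\models A_\varphi$. By (ii), $z\oplus u_i'\models A_\varphi$.
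\end{proof}

\subsection{Forcing convexity in the probabilistic model}

We now work in $\MD$, where each $U_i$ is a simplex. Let $\psi$ be a three-variable sentence as above whose symbols include $<$. Add a unary atom $\Delta_a(v_2)$ for each $a\in\Val$, and put
\[
\chi:=\psi\land\Coh\land\bigwedge_a\exists v_2\,\Delta_a\land\bigwedge_{a\ne c}\neg\exists v_2(\Delta_a\land\Delta_c).
\]
Let $\Gamma^+$ be the conjunction of $\Gamma_\chi$ with
\begin{align}
&A_{\Delta_a}\land O_1\to O_1\dep\Box A_{\Delta_a}&&(a\in\Val),\tag{H6}\\
&A_{\neg\varphi}\land O_2\to\Diamond\bigvee_{a}\bigl(O_2\dep\Box(A_{\Delta_a}\to\neg A_\varphi)\bigr)&&(\varphi\text{ is }v_1<v_3\text{ or }v_3<v_1).\tag{H7}
\end{align}
The intended meaning of $\Delta_a$ is that register 2 is surely $a$. Then (H7) says that if $\varphi$ fails, it still fails after conditioning on some value of register 2.

\begin{lemma}\label{lem:sat}
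If $|\Var|\ge3$ and $([0,1],<)$ expands to a model of $\psi$, then $\Theta(\Gamma^+)$ is satisfiable in $\MD$.
\end{lemma}

\begin{proof}
Take singletons $T_i=\{x_i\}$, and let $\pi_i(u)$ be the probability that $x_i=0$. Pull the atoms of $\psi\land\Coh$ back along the $\pi_i$, and let $\Delta_a$ hold only of the point mass at $a$. Then $\chi$ holds. By Lemma~\ref{lem:intended}, it remains to check (H6) and (H7) under the intended valuation.

For (H6), factor the state as $f_1\odot f_2$ with $\out(f_1)=\{x_1\}$. Choose $f_2$ to set $x_2=a$ on impossible inputs too. Then $f_2$ satisfies $A_{\Delta_a}$, and hence $\Box A_{\Delta_a}$.

For (H7), the antecedent is preserved by extension and by $g\mapsto g^\circ$. By Lemma~\ref{lem:derived}(c), it suffices to prove the disjunction at a closed state $f\models A_{\neg\varphi}\land O_2$. Write $f=f_1\odot f_2$ with $\out(f_1)=\{x_2\}$. The atom $\varphi$ is a strict linear inequality between the marginals of $x_1$ and $x_3$, and these are averages of the marginals given $x_2$. So $\varphi$ fails for the marginals of $f_2(a)$, for some $a$.

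Suppose $f_2'\sqsupseteq f_2$ and $g\sqsupseteq y\odot f_2'$ satisfies $A_{\Delta_a}$. Then $x_2$ is an output of $y$ and is surely $a$. So $g$ has the same marginals on $x_1$ and $x_3$ as $f_2(a)$, and $g\models\neg A_\varphi$. Thus $f_2\models\Box(A_{\Delta_a}\to\neg A_\varphi)$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $\Theta(\Gamma^+)$ is satisfiable in $\MD$, then there are a model $W$ of $\psi$, a finite-dimensional simplex $C$, and a surjection $\pi:C\to W$ such that $\{\pi<w\}$ and $\{\pi>w\}$ are convex for all $w\in W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extract}, whose properties (i)--(iii) we use throughout, and then Lemma~\ref{lem:coh}. Take $C=U_1$ and $\pi=\pi_1$.

\emph{Each $\Delta_a$ holds of a point mass.} Choose $\mu\in U_2$ satisfying $\Delta_a$ with the smallest support, and suppose that some $s\in T_2$ is not constant under $\mu$. Extend $\mu$ to $\mu'$ by setting every variable of $T_1$ equal to $s$. Then $b\oplus\mu'\models A_{\Delta_a}\land O_1$. By (H6), Lemma~\ref{lem:derived}(d) and (i), conditioning on some variable of $T_1$ preserves $A_{\Delta_a}$. By (iii), $\mu$ conditioned on a value of $s$ satisfies $\Delta_a$. This contradicts minimality. So we can fix distinct memories $m_a\in\Mem{T_2}$ with $\Delta_a(\delta_{m_a})$.

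\emph{Convexity.} Let $\varphi$ be $v_1<v_3$ or $v_3<v_1$. Suppose $\varphi(\nu,\rho)$ and $\varphi(\nu',\rho)$ hold but $\varphi(\lambda\nu+(1-\lambda)\nu',\rho)$ fails, with $0<\lambda<1$. Choose positive weights $\lambda_a$ summing to $1$, with $\lambda_0=\lambda$. Put $\nu_0=\nu$ and $\nu_a=\nu'$ for $a\ne0$. The state
\[
z=b\oplus\rho\oplus\sum_a\lambda_a(\delta_{m_a}\oplus\nu_a)
\]
satisfies $A_{\neg\varphi}\land O_2$. By (H7) and Lemma~\ref{lem:derived}(c,d), there are a closed $z'\sqsupseteq z$, a value $a$, and $S\subseteq\rng(z')$ such that:
\begin{itemize}
\item the marginal of $z'$ on $S$ satisfies $O_2$;
\item conditioning $z'$ on any positive-probability event about $S$ gives a state satisfying $A_{\Delta_a}\to\neg A_\varphi$.
\end{itemize}

We claim that $m_a$ differs from every other $m_c$ on $S\cap T_2$. Otherwise let $m$ be their common restriction, and let $\sigma$ be any closed state on $S\setminus(\rng(b)\cup T_2)$. The outputs of $b\oplus\sigma\oplus\delta_m$ include $S$, so this state satisfies $O_2$ by Lemma~\ref{lem:derived}(a). By (ii), its extensions $b\oplus\sigma\oplus\delta_{m_a}$ and $b\oplus\sigma\oplus\delta_{m_c}$ agree on $A_{\Delta_a}$. By (iii), they disagree.

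We can therefore condition $z'$ on $T_2=m_a$ using an event about $S$. The result lies above $b\oplus\rho\oplus\delta_{m_a}\oplus\nu_a$, so it satisfies both $A_{\Delta_a}$ and $A_\varphi$. This is a contradiction. Since every $w\in W$ has the form $\pi_3(\rho)$, the lemma follows.
\end{proof}

\subsection{The complexity of validity}

We need two more facts, proved in Appendices~\ref{app:fo} and~\ref{app:gap}. The first is the pairing method of Tarski and Givant~\cite{TG}. For the second, a \emph{gap} of a linear order is a partition into a nonempty initial segment with no greatest element and a nonempty final segment with no least element.

\begin{lemma}\label{lem:three}
Let $\psi_0$ be a first-order sentence with only infinite models, whose symbols include $<$. One can compute a three-variable sentence $\psi$ with binary relation symbols such that a structure $(W,<)$ expands to a model of $\psi$ iff it expands to a model of $\psi_0$.
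\end{lemma}

\begin{lemma}\label{lem:gap}
Let $W$ be a dense linear order with at least two points, and let $C\subseteq\mathbb R^d$ be convex. Let $\pi:C\to W$ be a surjection such that all sets $\{\pi<w\}$ and $\{\pi>w\}$ are convex. Then some $w_0<w_1$ in $W$ are not separated by any gap.
\end{lemma}

Recall that a $\Sigma^2_1$ sentence has the form $\exists X\subseteq\mathbb R\,.\,\theta(X)$, where $\theta$ quantifies over natural numbers and reals. The $\Pi^2_1$ sentences are the negations of these. A set is \emph{$\Pi^2_1$-complete} if it is many-one equivalent to the set of true $\Pi^2_1$ sentences.

\begin{theorem}[Non-axiomatizability]\label{thm:hard}
\mbox{}
\begin{enumerate}
\item If $\Var$ is infinite, the set of sequents valid in $\MP$ is $\Pi^0_1$-hard.
\item If $|\Var|\ge3$, whether finite or infinite, the set of sequents valid in $\MD$ is $\Pi^2_1$-complete.
\end{enumerate}
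In neither case is there a sound and complete proof system with a recursively enumerable set of theorems.
\end{theorem}

\begin{proof}
(1) Finite satisfiability is $\Sigma^0_1$-complete for sentences with prefix $\forall\exists\forall$ and binary relation symbols~\cite[Section~3.1]{BGG}. Let $\psi$ be such a sentence and put $\chi=\psi\land\Coh$. In $\MP$ each $U_i$ is finite. So if $\Theta(\Gamma_\chi)$ is satisfiable, then Lemmas~\ref{lem:extract} and~\ref{lem:coh} give a finite model of $\psi$. Conversely, given a finite model $W$, choose registers so large that each $U_i$ maps onto $W$, and apply Lemmas~\ref{lem:coh} and~\ref{lem:intended}. Thus $\Theta(\Gamma_\chi)\vdash\bot$ is valid iff $\psi$ has no finite model.

(2) States of $\MD$ can be coded by reals, and valuations by sets of reals. The satisfaction clauses quantify only over states. So validity is $\Pi^2_1$.

For hardness, take a $\Sigma^2_1$ sentence. It can be translated effectively into a first-order sentence $\theta$, in the language of ordered fields with extra predicates, so that it is true iff $\theta$ holds in some expansion of the real field. Indeed, one predicate stands for $X$. Another is forced to be $\mathbb N$ by saying that it contains $0$, has no negative elements, is closed under $+1$, and is closed under $-1$ away from $0$.

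Let $\psi_0$ say that $<$ is a linear order with endpoints, and that the other points form an ordered field satisfying $\theta$. Take $\psi$ from Lemma~\ref{lem:three} and form $\Gamma^+$.

If $\theta$ holds in an expansion of $\mathbb R$, then $([0,1],<)$ expands to a model of $\psi$. So $\Theta(\Gamma^+)$ is satisfiable by Lemma~\ref{lem:sat}.

Conversely, let $\Theta(\Gamma^+)$ be satisfiable. By Lemmas~\ref{lem:convex}, \ref{lem:three} and~\ref{lem:gap}, $\psi_0$ has a model in which some nontrivial interval contains no gap. An increasing affine map could move any gap of the field into that interval. So the field has no gaps and is isomorphic to $\mathbb R$. Hence $\Theta(\Gamma^+)\vdash\bot$ is valid iff the given $\Sigma^2_1$ sentence is false.
\end{proof}

The continuum hypothesis is a $\Sigma^2_1$ sentence: it says that $\mathbb R$ has a linear order in which every point has countably many predecessors. The reduction above is carried out in ZFC, so we obtain the following.

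\begin{corollary}
There is a sequent that is valid for Markov kernels on three Boolean variables iff the continuum hypothesis fails. If ZFC is consistent, it does not decide whether this sequent is valid.
\end{corollary}

\section{Deterministic Frames and the Monoid Semantics of BI}\label{sec:det}

Call a frame \emph{deterministic} if $x\oplus y$ and $x\odot y$ always have at most one value. This class is first-order definable, so its valid sequents are recursively enumerable. One might therefore hope that Theorem~\ref{thm:source} extends to it.

The corresponding question for BI, the fragment without $\dep,\multimap,\limp$, concerns \emph{monoid models}. These are preordered partial commutative monoids with a down-closed operation, in which $I$ holds above the unit and the other clauses are as in Section~\ref{sec:logic}. A commutative monoid ordered by equality is a monoid model. It is also a deterministic frame, with $\odot=\oplus$ and $E$ containing just the unit.

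\subsection{The Ramsey sequents}

Let $m\ge3$. By Ramsey's theorem, choose $n$ such that every $m$-colouring of the pairs from $n$ points has a monochromatic triangle. For $m=3$ we can take $n=17$. Put $C=p_1\lor\dots\lor p_m$ and $D=C\land(C\wand C)$, and consider
\begin{equation}
\underbrace{D*\dots*D}_{n}\ \vdash\ \bigvee_{i=1}^m\bigl(p_i\land(p_i*p_i)\bigr)*C.\tag{$\mathrm{Ram}_m$}
\end{equation}

\begin{lemma}\label{lem:ramsey}
$\mathrm{Ram}_m$ is valid in all deterministic frames and all monoid models.
\end{lemma}

\begin{proof}
Let $x$ satisfy the antecedent. By down-closure, $x\sqsupseteq a_1\oplus\dots\oplus a_n$ with each $a_j\models D$. All nonempty subproducts are defined, and by induction on their length they satisfy $C$. For $0\le r<s<n$, put $a_{rs}=a_{r+1}\oplus\dots\oplus a_s$, and colour $\{r,s\}$ by some $i$ with $a_{rs}\models p_i$.

Take a triangle $r<s<t$ of colour $i$. Then $a_{rt}=a_{rs}\oplus a_{st}$ satisfies $p_i\land(p_i*p_i)$. The remaining factors include $a_n$, so their product satisfies $C$. Hence $x$ satisfies the conclusion.
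\end{proof}

Let $\mathcal F_m$ have states $e,1,\dots,m$, ordered by equality, with $E=\{e\}$ and $\odot=\oplus$. The state $e$ is a two-sided unit. For \emph{colours} $i,j\in\{1,\dots,m\}$, let $i\oplus j$ contain all colours $k$, except when $i=j=k$.

\begin{lemma}\label{lem:monk}
$\mathcal F_m$ is a frame in which $\mathrm{Ram}_m$ is not valid.
\end{lemma}

\begin{proof}
A product of two colours contains at least two colours. So a product of three contains all colours, under either bracketing. Thus $\oplus$ is associative and commutative, which gives the exchange condition. The other conditions are immediate. Let $p_i$ hold only at $i$. Then the antecedent holds at every colour, while $p_i\land(p_i*p_i)$ holds nowhere.
\end{proof}

\subsection{No finite repair}

\begin{lemma}\label{lem:merge}
Let $m\geq 3$ and $m>2^k$. For each valuation of $k$ letters on $\mathcal F_m$, there is a valuation on $(\mathbb Q_{\ge0},+)$ under which the same sequents in those letters hold.
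\end{lemma}

\begin{proof}
Two colours, say $1$ and $2$, satisfy the same letters. Let $\mathcal G$ be defined like $\mathcal F_m$ on the states $e,2,\dots,m$, except that $2\in2\oplus2$. Give it the restricted valuation. Call a surjection $h$ onto $\mathcal G$ \emph{bounded} if only the unit is sent to $e$, and:
\begin{enumerate}
\item $z\in x\oplus y$ implies $hz\in hx\oplus hy$;
\item if $hz\in i\oplus j$, then $z\in x\oplus y$ for some $x,y$ with $hx=i$ and $hy=j$;
\item if $l\in hx\oplus j$, then $z\in x\oplus y$ for some $y,z$ with $hy=j$ and $hz=l$.
\end{enumerate}
In the structures considered here the order is equality and $\odot=\oplus$ is commutative. So, for the valuation pulled back along a bounded map, induction on $P$ gives $x\models P$ iff $hx\models P$. The same sequents then hold on both sides.

The map $\mathcal F_m\to\mathcal G$ that merges $1$ into $2$ is bounded. The only triple needing care is $(2,2,2)$, and there we choose preimages that are not all equal.

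It remains to find a bounded map $\mathbb Q_{\ge0}\to\mathcal G$. Send $0$ to $e$, and colour the positive rationals in stages. At each stage finitely many are coloured, and no solution of $x+y=z$ is monochromatic in a colour other than $2$. Any uncoloured point can safely be given colour $2$.

To meet an instance of (2), give colours $i,j$ to new points $x$ and $z-x$. To meet an instance of (3), give colours $j,l$ to new points $y$ and $x+y$. In each case, all but finitely many choices give two distinct uncoloured points that create no additive triple besides the intended one. Instances involving the unit are automatic. There are countably many requirements, so we can meet them all and colour every point. Requirement (3) makes the map onto.
\end{proof}

By a \emph{system} we mean a set of rules, each with finitely many sequents as premises (possibly none), which are applied through substitution instances. It is \emph{sound} for a class $\mathcal K$ if, under every valuation on a member of $\mathcal K$, the conclusion of each rule holds whenever its premises do. The DIBI system is sound in this sense.

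\begin{theorem}[Deterministic frames]\label{thm:det}
The sequent $\mathrm{Ram}_3$ is derivable neither in DIBI nor in BI. Hence DIBI is incomplete for deterministic frames, and BI is incomplete for monoid models.

More generally, let $\mathcal K$ be any class of deterministic frames, or of monoid models of BI, that contains $(\mathbb Q_{\ge0},+)$. No system with a bounded number of letters per rule is sound and complete for $\mathcal K$. In particular, no finite system is.
\end{theorem}

\begin{proof}
The first part follows from Lemmas~\ref{lem:ramsey} and~\ref{lem:monk} and soundness, since DIBI extends BI.

For the second, suppose a system is sound for $\mathcal K$ and each rule has at most $k$ letters. Choose $m\ge 3$ with $m>2^k$. By Lemma~\ref{lem:merge}, each rule is sound under every valuation on $\mathcal F_m$, and therefore so is each substitution instance. All derivable sequents are then valid in $\mathcal F_m$. But $\mathrm{Ram}_m$ is valid in $\mathcal K$ and not in $\mathcal F_m$.
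\end{proof}

\section{Related Work}

\paragraph*{Completeness for bunched logics}
Theorem~\ref{thm:source} rests on Docherty's duality method~\cite{Doc}, which produces non-deterministic frames. Gu et al.~\cite{GBHSZ} construct deterministic DIBI models from Markov categories, but do not axiomatize them.

For BI, completeness for partial monoids was asserted in~\cite{GMP} and later listed as open~\cite{GMM,BDHS}; see~\cite{GP} for an account of the different semantics. Theorem~\ref{thm:det} shows that it fails under the Kripke clause for disjunction, for a sequent using only $\land,\lor,*,\wand$. Results that use relational frames or a Beth-style disjunction are unaffected. For Boolean BI, the non-deterministic, partial and total semantics were separated by Larchey-Wendling and Galmiche~\cite{LG}.

\paragraph*{Algebraic logic}
The closest precedent for Theorem~\ref{thm:det} is Jipsen's theorem that the variety generated by complex algebras of commutative semigroups is not finitely based~\cite{Jip}. That result uses Boolean complement, whereas we need a negation-free sequent that holds in ordered monoids. The frames $\mathcal F_m$, the use of Ramsey's theorem, and the merging of colours adapt ideas from Monk's work on relation algebras and its successors~\cite{Monk,HH}. Lemma~\ref{lem:coh} is a version of the recovery of equality in diagonal-free algebras~\cite{Joh}.

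The proof of Theorem~\ref{thm:complete} is in the spirit of Gischer's axiomatization of series-parallel pomsets~\cite{Gis}. Here we must also handle additive conjunction, and realize the combinatorial structure by actual kernels.

\paragraph*{Undecidability}
Galatos, Jipsen, Knudstorp and Ramanayake~\cite{GJKR} recently proved that BI is undecidable; their tiling formulas also use the pattern $C\land(C\wand C)$. Brotherston and Kanovich~\cite{BK} proved undecidability for classical separation logic over concrete heap models. Neither argument covers the kernel models, which are intuitionistic and validate $\top\vdash I$.

Li~\cite{Li} interprets true arithmetic in the first-order theory of probabilistic independence, which quantifies over random variables of unbounded range. Theorem~\ref{thm:hard}(2) concerns a propositional logic and needs only three Boolean variables. Its strength comes from the quantification over valuations.

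\section{Discussion and Future Directions}\label{sec:disc}

For the kernel models, we have given a complete proof system for implication-free DIBI and shown that full DIBI has none. Some boundary cases remain.

\paragraph*{Few variables and exact degrees}
For finite $\Var$ the model $\MP$ is finite, so Theorem~\ref{thm:hard}(1) cannot be extended to that case. For infinite $\Var$ its logic is $\Pi^1_1$, and we have not determined its exact degree. We also do not know whether $\MD$ is axiomatizable with exactly two program variables.

\paragraph*{Between the two fragments}
Our hardness proofs use $\to$, $\wand$ and $\limp$ in the antecedent. It would be useful to know whether Theorem~\ref{thm:complete} survives when implications occur only positively.

\paragraph*{Fixed atomic propositions}
Like Theorem~\ref{thm:source}, our results concern validity under all valuations. If $\Var$ is finite and the only atoms are the domain and range assertions of~\cite{BDHS}, then satisfaction in $\MD$ is first-order definable over the real field, and so validity is decidable by Tarski's theorem. Finding a natural complete system for that assertion language is a separate problem.

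\appendix

\subsection{Section~\ref{sec:complete}, slices: omitted proof}\label{app:slices}

\begin{proof}[Proof of Lemma~\ref{lem:slices}]
Part (a) is a direct induction. Note that $w[S,T]$ depends only on $S\cap V_w$ and $T\cap V_w$. Also,
\begin{equation}\label{eq:left}
(u\dep v)[S,T]\vdash\bar u[S,T]\quad\text{whenever }V_u\not\subseteq S.
\end{equation}

We prove (b)--(d) by induction on $w$. By (a), part (b) is trivial if $T'$ misses $V_w$. Parts (c) and (d) are trivial if $T_1$ or $T_2$ misses $V_w$. We exclude these cases below. For a leaf, only (b) then remains, and its two sides are equal.

First we observe that if (b)--(d) hold for an argument $u$ of $\land$ or $\dep$, then they hold for $\bar u$. Let $v$ be the other argument, so that all of $V_u$ is adjacent to all of $V_v$. In (b), if $T'$ meets $V_u$, then $S\cap V_v=S'\cap V_v$, so the two guards agree. Otherwise the conclusion is equivalent to $\top$. In (c), if $S\cup T_1$ misses $V_v$, we use (c) for $u$. Otherwise the last factor is $\top$, and we use (b) for $\bar u$. In (d), all three guards are the same.

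\emph{Case $w=u*v$.} Apply the induction hypothesis to both arguments. Then use \textsc{RevEx} for (c), and associativity and commutativity for (d).

\emph{Case $w=u\land v$.} Part (b) holds in each argument.

For (c), assume by symmetry that $T_1$ meets $V_u$. If it also meets $V_v$, then $w[S\cup T_1,T_2]$ is equivalent to $\top$, and we use (b). Otherwise the two factors are equivalent to $\bar u[S,T_1]$ and $\bar u[S\cup T_1,T_2]$, and we use (c) for $\bar u$.

For (d), non-adjacency puts $T\cap V_w$ inside one argument, say $V_u$. By (a), all three slices of $w$ are equivalent to those of $\bar u$.

\emph{Case $w=u\dep v$, part (b).} If $V_u\subseteq S'$, both slices have the first form, and we use (b) for $v$. If $w[S',T']$ has the second form, then $T'$ meets $V_u$. So $w[S,T]$ has the second form too, and we use (b) in each factor. If $w[S',T']$ has the third form, it is equivalent to $\top$ unless $T'$ meets $V_u$. In that case $V_u\not\subseteq S$, and we use~\eqref{eq:left} and (b) for $\bar u$.

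\emph{Case $w=u\dep v$, part (c).} If $w[S,T]$ has the first or third form, so do the other two slices, and we use (c) for $v$ or for $\bar u$. So let $w[S,T]=\bar u[S,T]\dep v[S,T]$.

If $V_u\subseteq S\cup T_1$, then $\bar u[S,T]=\bar u[S,T_1]$, and the goal is
\[
(\bar u[S,T_1]\dep v[S,T_1])\dep v[S\cup T_1,T_2].
\]
This follows from (c) for $v$ and associativity.

If $V_u\not\subseteq S\cup T_1$, the goal is
\[
\bar u[S,T_1]\dep\bigl(\bar u[S\cup T_1,T_2]\dep v[S\cup T_1,T_2]\bigr).
\]
When $T_1$ misses $V_v$, we have $v[S,T]=v[S\cup T_1,T_2]$, and we use (c) for $\bar u$. When $T_1$ meets $V_v$, the middle factor is $\top$. We then use (b) for $\bar u$, (c) for $v$, and $v[S,T_1]\vdash\top$.

\emph{Case $w=u\dep v$, part (d).} Again $T\cap V_w$ lies in one argument. If it lies in $V_u$, all three slices are equivalent to those of $\bar u$. If it lies in $V_v$, they are the slices of $v$ when $V_u\subseteq S$, and are equivalent to $\top$ otherwise.

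Finally we prove (e) by induction on $w$; it is clear for a leaf. If $w=u\dep v$ with $\ell\in V_v$, then $V_u\subseteq D_\ell$, so the slice of $w$ is that of $v$. In every other case, let $u$ be the argument containing $\ell$. Then $D_\ell$ misses the other argument and $V_u\not\subseteq D_\ell$. So the slice of $w$ entails that of $u$.
\end{proof}

\subsection{Section~\ref{sec:hard}, first-order reductions: omitted proofs}\label{app:fo}

\begin{proof}[Proof of Lemma~\ref{lem:coh}]
Pulling back along surjections preserves and reflects the truth of three-variable formulas, and $\Coh$ is true in every structure. So it suffices to show that an interpretation satisfying $\Coh$ is a pullback.

In the disjoint union of the $U_i$, call two elements of different sorts \emph{partners} if they satisfy the equality atom. This relation is symmetric, and each element has a partner in each other sort. Taking $R$ to be equality in $\Coh$ shows that it is transitive across three distinct sorts.

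Call two elements of one sort \emph{twins} if they have a common partner. By transitivity they have one in each other sort. Twins satisfy the same atoms with any element $w$ of another sort, because we can pass through a common partner in the third sort. In particular they have the same partners. It follows that being partners or twins is an equivalence relation whose classes meet all three sorts. Let $W$ be the quotient and let $\pi_i$ be the quotient maps.

The truth of an atom now depends only on the classes and sorts of its arguments. By $\Coh$, it is unchanged when one argument is replaced by a partner in the unused sort. Such moves connect all ordered pairs of distinct sorts. So each symbol defines a relation on $W$, and the equality atoms define equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
We may assume that $\psi_0$ is relational, with variables $x_1,\dots,x_n$. Add binary symbols $L$ and $R$. Assert, in three variables, that there are at least two elements, that $L$ and $R$ are total functions, and that every pair is $(Lt,Rt)$ for some $t$. Such functions exist on every infinite set.

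Put $t_j=LR^{j-1}t$. Every finite tuple has the form $(t_1,\dots,t_r)$ for some $t$. The relation $u=t_j$ is a composite of binary relations, so it is definable with three variables.

Translate each formula $\varphi$ into a formula $\varphi'(t)$ about the tuple coded by $t$. The translation commutes with the Boolean connectives. The remaining cases are
\begin{align*}
(x_i<x_j)'&:=\exists u\exists u'\,(u=t_i\land u'=t_j\land u<u'),\\
Q(x_{i_1},\dots,x_{i_r})'&:=\exists s\,\Bigl(Q'(s,s)\land\textstyle\bigwedge_k\exists u\,(u=s_k\land u=t_{i_k})\Bigr),\\
(\exists x_j\varphi)'&:=\exists s\,\Bigl(\varphi'(s)\land\textstyle\bigwedge_{i\ne j}\exists u\,(u=s_i\land u=t_i)\Bigr),
\end{align*}
with equality treated like $<$. Here $Q'$ is a new binary symbol whose diagonal holds codes of the tuples in $Q$. Reusing bound variables keeps their number at three. Let $\psi$ be the pairing axioms together with $\exists t\,\psi_0'(t)$. By induction on formulas, coding and decoding the relations $Q$ converts models of either sentence into models of the other, without changing $(W,<)$.
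\end{proof}

\subsection{Section~\ref{sec:hard}, convex quotients: omitted proof}\label{app:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Preimages of open intervals are convex. Choose a nonempty open interval $J$ whose preimage $C_J$ has the least dimension, and work in the affine hull of $C_J$. The preimage of every nonempty open subinterval of $J$ has the same dimension, so it has nonempty interior. Using two disjoint subintervals, choose interior points $c_0,c_1$ of $C_J$ with $\pi c_0<\pi c_1$.

Suppose a gap $(L,R)$ separates $\pi c_0$ from $\pi c_1$. The sets $\hat L=C_J\cap\pi^{-1}L$ and $\hat R=C_J\cap\pi^{-1}R$ partition $C_J$. Each is an increasing union of convex sets, and so is convex. The segment from $c_0$ to $c_1$ contains a point $c$ in the closure of both, and $c$ is interior to $C_J$.

By symmetry assume $\pi c\in L$. Choose $w\in L$ with $w>\pi c$, and choose $s$ in the interior of the preimage of the interval $(\pi c,w)$. For small $\eta>0$, the point $c'=c+\eta(c-s)$ lies in $C_J$. The point $c$ lies between $s$ and $c'$, and $\{\pi>\pi c\}$ is convex and contains $s$. Hence $\pi c'\le\pi c$, and so $c'\in\hat L$.

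Thus $c$ lies strictly between a point of $\hat L$ and an interior point of $\hat L$. It is therefore interior to $\hat L$, which contradicts its being in the closure of $\hat R$. We may take $w_0=\pi c_0$ and $w_1=\pi c_1$.
\end{proof}

\end{document}
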